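\documentclass[12pt]{article}
\usepackage{amsmath, amssymb, amsthm}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{question}[theorem]{Question}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{rem}[theorem]{Remark}

\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\wt}{wt}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\Hlow}{H^{\mathrm{low}}}
\newcommand{\Hhigh}{H^{\mathrm{high}}}
\allowdisplaybreaks

\title{Upper bound theorems for faces of all dimensions in levels of arrangements}
\author{Claude}
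\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Eckhoff, Linhart, and Welzl conjectured that, among simple arrangements of $n$ hemispheres in $S^d$, the cyclic arrangement has the largest number of faces of each dimension with level at most $k$. We prove two forms of this conjecture. The first has no restrictions: for every convex function of the level, the cyclic arrangement maximizes the sum of this function over the faces of any given dimension. The second is the conjectured inequality itself, for faces of every dimension, whenever $n>(d+2)k$. Both come from a Dehn--Sommerville relation with error terms, which we lift to a direct sum decomposition in cohomology.
\end{abstract}

\section{Introduction}\label{sect:intro}

We extend the Upper Bound Theorem from polytopes to levels of arrangements in two directions. One treats all levels simultaneously, in convex order. The other treats a single sublevel, provided that it fits in an open hemisphere.

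A configuration $V$ of $n$ vectors in general position in $\RR^{d+1}$ cuts the sphere $S^d$ into faces. The level of a face is the number of vectors that are negative on it. Write $f_{s,t}(V)$ for the number of faces of codimension $s$ and level $t$, and $f_{s,\leq k}(V)$ for the number with level at most $k$. The faces of level $0$, if there are any, form a simple polytope. In 1970, McMullen \cite{McM} proved that $f_{s,0}$ is maximized by the cyclic configuration $C(n,d)$. Eckhoff \cite{Eck}, Linhart \cite{Lin}, and Welzl \cite{Wel} independently proposed versions of the following extension, which we state as in \cite{SW2}.

\begin{conjecture}\label{conj}
If $0\leq s\leq d$ and $0\leq k\leq (n-d-2)/2$, then $f_{s,\leq k}(V)\leq f_{s,\leq k}(C(n,d))$.
\end{conjecture}

For a set of $n$ points in $\RR^d$, the case $s=d$ concerns the $(\leq k)$-facets. The case $s=0$ concerns the $(\leq k)$-sets, that is, the subsets of at most $k$ points that a hyperplane separates from the rest.

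Random sampling gives the conjecture up to a factor depending on $d$, see \cite{CS}. For vertices, it was proved by Peck \cite{Peck} and by Alon and Gy\H{o}ri \cite{AG} when $d=2$, and by Welzl \cite{Wel} for point sets in $\RR^3$. Linhart \cite{Lin} treated the vertices of arrangements of halfspaces in dimension $d\leq 4$, and Wesp \cite{Wesp} extended this to faces of dimension at most three. In arbitrary dimension, Wagner \cite{Wag} obtained the bound for vertices up to a factor of $4$, and up to a factor of $2$ for halfspaces. Recently, Streltsova and Wagner \cite{SW1,SW2} introduced the $g$-matrix of a configuration and used it to prove the case $n=d+4$. For the bearing of the conjecture on crossing numbers of simplicial complexes, see \cite{HNS}.

Dehn--Sommerville relations for levels go back to Mulmuley \cite{Mul} and to Linhart, Yang, and Philipp \cite{LYP}. Our approach resembles the treatment of non-Eulerian complexes by Sawaske and Xue \cite{SX}. They evaluate a weighted sum of Euler characteristics of links in two ways, and so express the failure of the Dehn--Sommerville symmetry through the errors of individual links. We make the same kind of double count, with intersections of open hemispheres in the role of links. One side of the resulting relation breaks into a contribution from low levels and a contribution from high levels. We then repeat the count with cochain complexes, and find that each contribution is the dimension of a vector space.

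The undefined terms below are explained in Section \ref{sect:prelim}. We prove the following.
\begin{itemize}
\item For every configuration $V$, every $s$, and every convex function $\varphi$,
\[\sum_t \varphi(t)f_{s,t}(V)\leq \sum_t\varphi(t)f_{s,t}(C(n,d)).\]
If $\varphi$ is strictly convex, equality holds exactly when $V$ is neighborly, see Theorem \ref{thm:convex}. In particular, the inequalities of Conjecture \ref{conj} hold once they are summed over $0,1,\dots,k$.

\item Conjecture \ref{conj} holds for all $s$ when the $(\leq k)$-level lies in an open hemisphere, see Theorem \ref{thm:exact}. This covers all configurations with $n>(d+2)k$, and all point sets with $n>(d+1)k+1$. Thus it settles the conjecture for $k=1$ in every dimension, and for all $k$ when $n\leq d+5$.

\item The partial sums $\sum_{i\leq j}g_{i,k}$ of the $g$-matrix are nonnegative for $k\leq (n-d-2)/2$, in every dimension, see Corollary \ref{cor:bounds} and Remark \ref{rem:g}.

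\item The convex order suffices for two probabilistic applications. We obtain a sharp bound on the signs in a random linear dependence (Corollary \ref{cor:signs}) and the exact constant in the worst-case expected depth of random hyperplane search trees (Corollary \ref{cor:trees}).
\end{itemize}
We do not prove Conjecture \ref{conj} in full. For $k\geq n/(d+2)$ and an arbitrary configuration, we obtain only its summed form.

Section \ref{sect:prelim} collects background on arrangements, Gale duality, and Koszul complexes. Section \ref{sect:DS} establishes the Dehn--Sommerville relation, and Section \ref{sect:split} its cohomological version. Sections \ref{sect:convex} and \ref{sect:exact} contain the two upper bound theorems. Multilinear algebra was brought to these problems by Alon and Kalai \cite{AK} and by Wagner \cite{Wag}. The idea of combining a Koszul complex with a cellular one comes from the theory of face rings, see \cite{St75,Sch,NPS}.

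\section{Preliminaries}\label{sect:prelim}

\subsection{Arrangements and levels}
Throughout, $d\geq 0$, $n\geq d+2$, and
\[m:=n-d-1.\]
A {\bf configuration} is a sequence $V=(v_1,\dots,v_n)$ of vectors in $\RR^{d+1}$, any $d+1$ of which are linearly independent. For $p\in S^d$, let $p_+$, $p_-$, and $p_0$ be the sets of indices $i$ for which $\langle v_i,p\rangle$ is positive, negative, and zero. Since $|p_0|\leq d$,
\begin{equation}\label{eq:support}
m+1\leq |p_+|+|p_-|\leq n.
\end{equation}
The points with given sets $p_+$ and $p_-$ form a {\bf face} $F$, and we denote their three index sets by $F_+,F_-,F_0$. The faces are the open cells of a regular CW decomposition of $S^d$, and $\dim F=d-|F_0|$. The {\bf level} of $F$ is $|F_-|$. The {\bf $(\leq k)$-level} is the compact set
\[L_k(V):=\{p\in S^d:\ |p_-|\leq k\}.\]
We record the face numbers in the polynomial
\[f_V(x,y):=\sum_F x^{|F_0|}y^{|F_-|}=\sum_{s,t}f_{s,t}(V)x^sy^t.\]

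We call $V$ {\bf pointed} if it has a face with $F_+=[n]$. For example, $n$ points $q_i\in\RR^d$ in general position give the pointed configuration $v_i=(1,q_i)$. We call $V$ {\bf neighborly} if for every $I\subseteq[n]$ with $|I|\leq d/2$ there is a face with $F_0=I$ and $F_-=\emptyset$. We call it {\bf coneighborly} if it has no face of level at most $(m-1)/2$. The {\bf cyclic configuration} $C(n,d)$ consists of the vectors $(1,t_i,\dots,t_i^d)$ with $t_1<\dots<t_n$. It is neighborly.

\subsection{Gale duality and the $g$-matrix}
The {\bf Gale dual} $V^*$ is a configuration of $n$ vectors in $\RR^m$ whose matrix has row space orthogonal to that of $V$. Its faces correspond to the sign patterns of nonzero linear dependences of $V$. Passing to $V^*$ replaces $(d,m)$ by $(m-1,d+1)$. A configuration is neighborly if and only if its Gale dual is coneighborly. For these facts and the next theorem, see \cite{SW1}.

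\begin{theorem}[Streltsova--Wagner]\label{thm:SW}
Let $V$ and $W$ be configurations of $n$ vectors in $\RR^{d+1}$. There are integers $g_{j,k}=g_{j,k}(V\to W)$, for $0\leq j\leq d+1$ and $0\leq k\leq m$, such that
\begin{align}
g_{j,k}&=-g_{d+1-j,k}=-g_{j,m-k},\label{eq:skew}\\
f_W-f_V&=\sum_{j,k}g_{j,k}\,(x+y)^j(1+x)^{d+1-j}y^k,\label{eq:fg}\\
f_{W^*}-f_{V^*}&=-\sum_{j,k}g_{j,k}\,(x+y)^k(1+x)^{m-k}y^j.\label{eq:fgstar}
\end{align}
\end{theorem}

The polynomials $(x+y)^j(1+x)^{d+1-j}y^k$ are linearly independent, so \eqref{eq:fg} determines the $g_{j,k}$. Comparing \eqref{eq:fgstar} with \eqref{eq:fg} for the Gale duals gives
\begin{equation}\label{eq:transpose}
g_{j,k}(V\to W)=g_{k,j}(W^*\to V^*).
\end{equation}

\subsection{Koszul complexes}
Let $E$ be a finite-dimensional real vector space. Vectors $w_1,\dots,w_n\in E$ are in {\bf general position} if any $\dim E$ or fewer of them are linearly independent. For $A\subseteq[n]$ and $a\geq0$, the {\bf Koszul complex} is
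\[K^E_a(A):=\bigoplus_{T\subseteq A,\ |T|\leq a}\Sym^{a-|T|}(E)\,e_T,\qquad \partial(\xi e_T)=\sum_{i\in T}\pm\, w_i\xi\,e_{T\setminus i},\]
with the usual signs and with $e_T$ in homological degree $|T|$. If $A\subseteq A'$, then $K_a^E(A)$ is a subcomplex of $K_a^E(A')$. Writing $[z^a]$ for the coefficient of $z^a$, we have
\begin{equation}\label{eq:chiK}
\chi(K^E_a(A))=[z^a](1-z)^{|A|-\dim E}.
\end{equation}

\begin{lemma}\label{lem:koszul}
If the $w_i$ are in general position and $|A|\geq\dim E$, then the homology of $K^E_a(A)$ is concentrated in degree $a$, where it has dimension $\binom{|A|-\dim E}{a}$.
\end{lemma}

\begin{proof}
The map $\RR^A\to E$ given by $e_i\mapsto w_i$ is onto. Let $Z$ be its kernel, and choose a splitting $\RR^A=E\oplus Z$. Then $\bigoplus_aK_a^E(A)$ is the tensor product of two factors: the Koszul complex of a basis of $E$, which resolves $\RR$, and the exterior algebra of $Z$ with zero differential. Hence the homology of $K_a^E(A)$ is $\bigwedge^aZ$.
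\end{proof}

\section{Dehn--Sommerville relations for levels}\label{sect:DS}

In this section and the next, we fix $0\leq j\leq d$ and $0\leq k\leq m$, and we abbreviate
\[a:=d-j,\qquad \ell:=m-k.\]

\subsection{The $H$-numbers}
The following numbers will play the part of the $h$-vector.

\begin{definition}
The {\bf $H$-numbers} of $V$ are
\[H_{j,k}(V):=\sum_{F:\ |F_-|\leq k}(-1)^{\dim F-j}\binom{k-|F_-|+a}{a}\binom{\dim F+k-|F_-|}{j}.\]
\end{definition}

Since $\dim F+k-|F_-|=|F_+|-\ell-1$, an equivalent expression is
\begin{equation}\label{eq:Hgen}
H_{j,k}(V)=[u^jt^k]\sum_F(-1)^{\dim F}\,\frac{t^{|F_-|}}{(1-t)^{a+1}}\,(1-u)^{|F_+|-\ell-1}.
\end{equation}

\begin{example}
If $V$ is pointed, then $H_{j,0}(V)$ is the number $h_j$ of the simple polytope $L_0(V)$. If $V$ is coneighborly, then $H_{j,k}(V)=0$ for $k\leq(m-1)/2$.
\end{example}

\begin{lemma}\label{lem:Hg}
For any two configurations $V$ and $W$ of $n$ vectors in $\RR^{d+1}$,
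\[H_{j,k}(W)-H_{j,k}(V)=\sum_{i=0}^jg_{i,k}(V\to W).\]
\end{lemma}

\begin{proof}
Put $w=1-u$. We have $[t^k]\,t^{|F_-|}(1-wt)^{-a-1}=\binom{k-|F_-|+a}{a}w^{k-|F_-|}$ when $|F_-|\leq k$, and this coefficient is zero otherwise. Therefore
\[H_{j,k}(V)=[u^jt^k]\,(-w)^d(1-wt)^{-a-1}f_V(-1/w,\,t).\]
The substitution $x=-1/w$, $y=t$ turns $x+y$ into $(1-wt)/(-w)$ and $1+x$ into $u/(-w)$. So by \eqref{eq:fg}, the coefficient of $g_{d+1-i,k-q}$ in $H_{j,k}(W)-H_{j,k}(V)$ is
\[-[u^{j-i}t^q]\,w^{-1}(1-wt)^{j-i}.\]
This is zero if $i>j$ or $q<0$. Otherwise it equals $-(-1)^q\binom{j-i}{q}[u^{j-i}]\,w^{q-1}$. For $q=0$ this is $-1$. For $q\geq1$ it vanishes, because either $q>j-i$ or $w^{q-1}$ has degree less than $j-i$. Thus the difference equals $-\sum_{i\leq j}g_{d+1-i,k}$, and \eqref{eq:skew} finishes the proof.
\end{proof}

The face numbers of cyclic configurations are known, see \cite{AW}. We give a direct computation in the form that we need.

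\begin{proposition}\label{prop:neighborly}
If $V$ is neighborly and $j\leq d/2$, then $H_{j,k}(V)=\binom{k+a}{a}\binom{\ell+j}{j}$.
\end{proposition}

\begin{proof}
For $I,J\subseteq[n]$, let $P(I,J)=\{p\in S^d:\ p_-\subseteq J,\ p_+\cap I=\emptyset\}$. This is a closed union of faces. In \eqref{eq:Hgen}, substitute
\[t^{|F_-|}=\sum_{J\supseteq F_-}t^{|J|}(1-t)^{n-|J|},\qquad (1-u)^{|F_+|}=(1-u)^n\sum_{I\cap F_+=\emptyset}\Big(\frac{u}{1-u}\Big)^{|I|}.\]
With $\chi$ denoting the unreduced Euler characteristic, we obtain
\[H_{j,k}(V)=[u^jt^k]\,\frac{(1-u)^{n-\ell-1}}{(1-t)^{a+1}}\sum_{I,J}\Big(\frac{u}{1-u}\Big)^{|I|}t^{|J|}(1-t)^{n-|J|}\chi(P(I,J)).\]
Only pairs with $|I|\leq j$ and $|J|\leq k$ affect this coefficient. For such a pair, $P(I,J)$ is nonempty because $V$ is neighborly. It is the intersection of $S^d$ with a convex cone, and this cone contains no line because it satisfies $\langle v_i,p\rangle\geq0$ for at least $n-k\geq d+1$ indices $i$. Hence $\chi(P(I,J))=1$.

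We may therefore replace every $\chi(P(I,J))$ by $1$. The sum over $I$ and $J$ becomes $(1-u)^{-n}$, which leaves $[u^jt^k](1-t)^{-a-1}(1-u)^{-\ell-1}$.
\end{proof}

\subsection{The error terms}
We work with two kinds of cell complexes $X$. The first is $S^d$, with the faces of $V$ as cells. The second is a {\bf generic closed hemisphere} $\{p:\langle v_0,p\rangle\geq0\}$, where $(v_0,v_1,\dots,v_n)$ is a configuration. Its cells are the faces of this larger configuration that it contains. In both cases, $c_+$ and $c_-$ denote the subsets of $[n]$ attached to the points of a cell $c$.

Call $c$ {\bf low} if $|c_-|\leq k$, {\bf high} if $|c_+|\leq\ell$, and {\bf intermediate} otherwise. By \eqref{eq:support}, no cell is both low and high. For an intermediate cell, the integers $|c_-|-k-1$ and $|c_+|-\ell-1$ are nonnegative, and their sum is at most $n-m-2=a+j-1$. Hence
\begin{equation}\label{eq:inter}
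\binom{|c_-|-k-1}{a}\binom{|c_+|-\ell-1}{j}=0\qquad\text{if $c$ is intermediate.}
\end{equation}
Give each cell the weight
\[\wt(c):=[z^au^j]\,(1-z)^{|c_-|-k-1}(1-u)^{|c_+|-\ell-1}.\]
Let $\Hlow(X)$ and $\Hhigh(X)$ be the sums of $(-1)^{\dim c}\wt(c)$ over the low cells and over the high cells. By the definition of the $H$-numbers and antipodal symmetry,
\[\Hlow(S^d)=H_{j,k}(V),\qquad\Hhigh(S^d)=H_{d-j,m-k}(V).\]

For $T,I\subseteq[n]$, define the {\bf region} and the {\bf error} of the pair $(T,I)$ by
\[O_X(T,I):=\{p\in X:\ T\subseteq p_-,\ I\subseteq p_+\},\qquad \varepsilon_X(T,I):=\sum_{c\subseteq O_X(T,I)}(-1)^{\dim c}.\]
The region is open in $X$, and the error is its Euler characteristic with compact supports.

\begin{lemma}\label{lem:regions}
Suppose that $1\leq|T|+|I|\leq d$. If $T\cap I\neq\emptyset$, then $O_X(T,I)$ is empty. Otherwise it is homeomorphic to $\RR^d$ if $X=S^d$, and to $\RR^{d-1}\times[0,\infty)$ if $X$ is a generic closed hemisphere.
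\end{lemma}

\begin{proof}
The first assertion is clear. For the second, let $b=|T|+|I|$. The vectors indexed by $T\cup I$, together with $v_0$ if it is present, are linearly independent. In suitable linear coordinates the cone over the region is given by $x_1,\dots,x_b>0$, with the extra condition $x_{b+1}\geq0$ in the case of a hemisphere. Now project radially onto the hyperplane $x_1=1$.
\end{proof}

\begin{theorem}\label{thm:DS}
For $X$ as above,
\[\Hlow(X)+\Hhigh(X)=\sum_{\substack{|T|\leq a\\ |I|\leq j}}(-1)^{|T|+|I|}\binom{k+a-|T|}{k}\binom{\ell+j-|I|}{\ell}\varepsilon_X(T,I).\]
If $X$ is a generic closed hemisphere, the right-hand side equals $\binom{k+a}{a}\binom{\ell+j}{j}$.
\end{theorem}

\begin{proof}
By \eqref{eq:inter}, intermediate cells have weight zero. So the left-hand side is the sum of $(-1)^{\dim c}\wt(c)$ over all cells. Expand $(1-z)^{|c_-|}(1-u)^{|c_+|}$ as $\sum_{T\subseteq c_-,\,I\subseteq c_+}(-z)^{|T|}(-u)^{|I|}$ and exchange the order of summation. This gives the formula. For a hemisphere, $\varepsilon_X(\emptyset,\emptyset)=1$, and the other errors in the sum vanish by Lemma \ref{lem:regions}.
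\end{proof}

Thus a hemisphere behaves like a semi-Eulerian complex, in that its only error sits at the empty pair. On the sphere, other errors occur, but none of them depends on $V$.

\section{Splitting the relation}\label{sect:split}

Theorem \ref{thm:DS} becomes an upper bound for either summand once the other is known to be nonnegative. This is what we prove next.

\begin{theorem}\label{thm:split}
If $X$ is the sphere or a generic closed hemisphere, then $\Hlow(X)\geq0$ and $\Hhigh(X)\geq0$.
\end{theorem}

\begin{corollary}\label{cor:bounds}
Let $V$ be a configuration, $0\leq j\leq d$, and $0\leq k\leq m$.
\begin{enumerate}
\item[(1)] $H_{j,k}(V)\geq0$.
\item[(2)] If $L_k(V)$ lies in an open hemisphere, then $H_{j,k}(V)\leq\binom{k+d-j}{k}\binom{m-k+j}{j}$.
\end{enumerate}
\end{corollary}

\begin{proof}
Part (1) is Theorem \ref{thm:split} for the sphere. In part (2), $L_k(V)$ is compact, so it lies in the interior of a generic closed hemisphere $X$. The low cells of $X$ are then exactly the faces of $V$ of level at most $k$, and so $\Hlow(X)=H_{j,k}(V)$. Now combine Theorem \ref{thm:DS} with $\Hhigh(X)\geq0$.
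\end{proof}

\begin{rem}\label{rem:g}
In \cite{SW2}, the $g$-matrix of $V$ is defined as $g(V_0\to V)$ for a coneighborly $V_0$. By Lemma \ref{lem:Hg}, part (1) says that $\sum_{i\leq j}g_{i,k}(V_0\to V)\geq0$ for all $j\leq d$ and $k\leq(m-1)/2$. Nonnegativity of the individual entries with $i\leq d/2$ in this range was proved in \cite{SW2} for $d=2$, and was conjectured there in general.
\end{rem}

\subsection{A cochain complex}
Choose real vector spaces $R$ and $B$ with
\[\dim R=k+1,\qquad\dim B=\ell+1,\]
and vectors $r_1,\dots,r_n\in R$ and $b_1,\dots,b_n\in B$ in general position. These choices are unrelated to $V$. To a cell $c$ of $X$ we attach the complex
\[K(c):=K^R_a(c_-)\otimes K^B_j(c_+).\]
It is the direct sum, over $T\subseteq c_-$ and $I\subseteq c_+$ with $|T|\leq a$ and $|I|\leq j$, of the spaces
\[M(T,I):=\Sym^{a-|T|}(R)\,e_T\otimes\Sym^{j-|I|}(B)\,e_I.\]
By \eqref{eq:chiK}, $\chi(K(c))=\wt(c)$. If $c$ lies in the closure of $c'$, then $c_\pm\subseteq c'_\pm$, so $K(c)$ is a subcomplex of $K(c')$.

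Orient the cells, giving all $d$-cells the orientation of $S^d$ and, if $d\geq1$, all vertices the positive orientation. Define
\[\CC:=\bigoplus_c c\otimes K(c),\qquad \delta(c\otimes\xi):=\sum_{c'}[c':c]\,c'\otimes\xi+(-1)^{\dim c}\,c\otimes\partial\xi,\]
where $[c':c]$ is the incidence number. We place $c\otimes M(T,I)$ in degree $\dim c-|T|-|I|$. Then $\delta$ raises the degree by one, and $\delta^2=0$. The two sides of Theorem \ref{thm:DS} are two ways of computing $\chi(\CC)$. The next lemma lifts the left-hand side to cohomology.

\begin{lemma}\label{lem:MV}
There are subcomplexes $\CC^{\mathrm{low}}$ and $\CC^{\mathrm{high}}$ of $\CC$, with Euler characteristics $\Hlow(X)$ and $\Hhigh(X)$, such that
\[H^\bullet(\CC)\cong H^\bullet(\CC^{\mathrm{low}})\oplus H^\bullet(\CC^{\mathrm{high}}).\]
\end{lemma}

\begin{proof}
Let $\CC^{\mathrm{low}}$ be the sum of the $c\otimes K(c)$ over the low and intermediate cells, that is, over the cells with $|c_+|\geq\ell+1$. Let $\CC^{\mathrm{high}}$ be the sum over the high and intermediate cells, that is, over those with $|c_-|\geq k+1$. Both conditions persist on passing to a larger cell, so these are subcomplexes. Their sum is $\CC$, and their intersection $\CC'$ is the sum over the intermediate cells.

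For an intermediate cell, Lemma \ref{lem:koszul} applies to both factors of $K(c)$. By the K\"unneth formula and \eqref{eq:inter}, $K(c)$ is acyclic. Filtering by the dimension of cells shows that $\CC'$ is acyclic. The exact sequence
\[0\to\CC'\to\CC^{\mathrm{low}}\oplus\CC^{\mathrm{high}}\to\CC\to0\]
now gives the isomorphism. The Euler characteristics follow from $\chi(K(c))=\wt(c)$.
\end{proof}

\subsection{The cohomology of the errors}
We turn to the right-hand side of Theorem \ref{thm:DS}. On the sphere, every disjoint pair $(T,I)$ contributes a class in top dimension. These classes assemble into the subcomplex
\[\PP(n;a,j;R,B):=\bigoplus_{T\cap I=\emptyset}M(T,I)\ \subseteq\ K^R_a([n])\otimes K^B_j([n]).\]
In the next lemma only, all parameters are allowed to vary.

\begin{lemma}\label{lem:P}
Let $n,a,j\geq0$, and let $r_1,\dots,r_n\in R$ and $b_1,\dots,b_n\in B$ be in general position. If
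\[n\geq a+j+\dim R+\dim B-1,\]
then the homology of $\PP=\PP(n;a,j;R,B)$ is concentrated in degree $a+j$.
\end{lemma}

\begin{proof}
We use induction on $n$, after disposing of two cases.

Suppose that $j=0$. Then $\PP=K^R_a([n])$. There is nothing to prove if $a=0$. If $a\geq1$, then $n\geq\dim R$ and Lemma \ref{lem:koszul} applies.

Suppose that $j\geq1$ and $R=0$. Then only the sets $T$ of size $a$ contribute, and $\PP$ is the direct sum of the complexes $K^B_j([n]\setminus T)$, shifted by $a$. Since $n-a\geq\dim B$, Lemma \ref{lem:koszul} applies again.

Now let $j\geq1$ and $R\neq0$, so that $n\geq1$ and $r_n\neq0$. The summands with $n\notin I$ form a subcomplex $\PP'$. The quotient $\PP/\PP'$ is $\PP(n-1;a,j-1;R,B)$ shifted by one. By induction its homology is concentrated in degree $a+j$.

Separating the summands of $\PP'$ according to whether $n\in T$, we see that $\PP'$ is the mapping cone of multiplication by $r_n$,
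\[\PP(n-1;a-1,j;R,B)\longrightarrow\PP(n-1;a,j;R,B),\]
where the source is zero if $a=0$. This map is injective, and its cokernel is $\PP(n-1;a,j;R/\RR r_n,B)$. The images of $r_1,\dots,r_{n-1}$ are in general position in $R/\RR r_n$, and both sides of the assumed inequality have dropped by one. So the homology of $\PP'$ is also concentrated in degree $a+j$. The long exact sequence of the pair $(\PP,\PP')$ completes the induction.
\end{proof}

\begin{lemma}\label{lem:conc}
We have $H^q(\CC)=0$ for all $q\neq0$.
\end{lemma}

\begin{proof}
If $d=0$, then $\CC$ itself lies in degree $0$. Assume that $d\geq1$.

Filter $\CC$ by the subcomplexes on which $|T|+|I|$ is at most a given number. The associated graded complex is the direct sum, over all $(T,I)$ with $|T|\leq a$ and $|I|\leq j$, of $M(T,I)$ tensored with the cellular cochains of the pair $(X,X\setminus O_X(T,I))$. These cochains compute the compactly supported cohomology $H^\bullet_c(O_X(T,I))$. Since $|T|+|I|\leq d$, Lemma \ref{lem:regions} describes all the regions that occur, apart from $O_X(\emptyset,\emptyset)=X$.

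Let $\CC_0\subseteq\CC$ consist of the elements $\sum_{\dim c=0}c\otimes\xi$ with $\xi\in M(\emptyset,\emptyset)$. These are cocycles of degree $0$. Dividing by $\CC_0$ replaces the cohomology of $X$ in the summand $(\emptyset,\emptyset)$ by its reduced cohomology.

Suppose that $X$ is a hemisphere. Then $X$ is contractible, and $\RR^{d-1}\times[0,\infty)$ has no compactly supported cohomology. Hence $\CC/\CC_0$ is acyclic, and the lemma follows.

Suppose that $X=S^d$, and let $\PP=\PP(n;a,j;R,B)$. Define $\pi:\CC/\CC_0\to\PP$ by $\pi(c\otimes\xi)=\xi$ if $\dim c=d$, and $\pi(c\otimes\xi)=0$ otherwise. Each $(d-1)$-cell lies in two $d$-cells, with opposite incidence numbers. Therefore $\pi\delta=(-1)^d\partial\pi$.

The map $\pi$ preserves $|T|+|I|$. On the graded summand indexed by $(T,I)$, it is evaluation of cochains on the fundamental class of $S^d$. If $T\cap I\neq\emptyset$, both sides are zero. If $T\cap I=\emptyset$, this evaluation is a quasi-isomorphism, since the relevant cohomology is $\tilde H^\bullet(S^d)$ or $H_c^\bullet(\RR^d)$. It follows that
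\[H^q(\CC/\CC_0)\cong H_{d-q}(\PP).\]
Finally, $n=a+j+(k+1)+(\ell+1)-1$. By Lemma \ref{lem:P}, these groups vanish for $q\neq0$. As $\CC_0$ lies in degree $0$, the same is true for $H^q(\CC)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:split}]
By Lemmas \ref{lem:MV} and \ref{lem:conc}, the complexes $\CC^{\mathrm{low}}$ and $\CC^{\mathrm{high}}$ have cohomology only in degree $0$. Hence $\Hlow(X)=\dim H^0(\CC^{\mathrm{low}})$ and $\Hhigh(X)=\dim H^0(\CC^{\mathrm{high}})$.
\end{proof}

\section{The upper bound theorem in convex order}\label{sect:convex}

\subsection{The inequality}
A function $\varphi:\{0,\dots,n\}\to\RR$ is {\bf convex} if its second differences are nonnegative, and {\bf strictly convex} if they are positive. From now on, $C=C(n,d)$.

\begin{theorem}\label{thm:convex}
Let $V$ be a configuration of $n$ vectors in $\RR^{d+1}$. Then $(f_C-f_V)/(1-y)^2$ is a polynomial with nonnegative coefficients. Consequently, for all $0\leq s\leq d$, all $k\geq0$, and every convex function $\varphi$,
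\[\sum_{t\leq k}f_{s,\leq t}(V)\leq\sum_{t\leq k}f_{s,\leq t}(C)\qquad\text{and}\qquad\sum_t\varphi(t)f_{s,t}(V)\leq\sum_t\varphi(t)f_{s,t}(C).\]
For any one $s$ and any one strictly convex $\varphi$, the second inequality is an equality if and only if $V$ is neighborly.
\end{theorem}

We first express $f_C-f_V$ through the differences
\[D_{j,k}:=H_{j,k}(C)-H_{j,k}(V),\qquad 0\leq j\leq d,\quad 0\leq k\leq m.\]

\begin{lemma}\label{lem:D}
We have $D_{j,k}=D_{d-j,k}=-D_{j,m-k}$, and
\begin{equation}\label{eq:fD}
f_C-f_V=(1-y)\sum_{j=0}^d\sum_{k=0}^mD_{j,k}\,(x+y)^j(1+x)^{d-j}y^k.
\end{equation}
\end{lemma}

\begin{proof}
Let $g=g(V\to C)$. By Lemma \ref{lem:Hg}, $D_{j,k}=\sum_{i\leq j}g_{i,k}$. By \eqref{eq:skew}, $\sum_{i=0}^{d+1}g_{i,k}=0$, and so
\[D_{j,k}=-\sum_{i>j}g_{i,k}=\sum_{i>j}g_{d+1-i,k}=D_{d-j,k}.\]
The second symmetry is immediate from \eqref{eq:skew}. Summing \eqref{eq:fg} by parts in $j$, and using $(1+x)-(x+y)=1-y$, gives \eqref{eq:fD}.
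\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:convex}]
Put $\Gamma_{j,k}=\sum_{t\leq k}D_{j,t}$. By Lemma \ref{lem:D}, $\Gamma_{j,m}=0$ and $\Gamma_{j,k}=\Gamma_{d-j,k}$. Summing \eqref{eq:fD} by parts in $k$ yields
\begin{equation}\label{eq:fGamma}
f_C-f_V=(1-y)^2\sum_{j=0}^d\sum_{k=0}^{m-1}\Gamma_{j,k}\,(x+y)^j(1+x)^{d-j}y^k.
\end{equation}

Let $j\leq d/2$ and $k\leq m-1$. We use \eqref{eq:transpose}, and then Lemma \ref{lem:Hg} for the Gale duals, whose faces lie on $S^{m-1}$:
\[\Gamma_{j,k}=\sum_{i\leq j}\sum_{t\leq k}g_{i,t}(V\to C)=\sum_{i\leq j}\sum_{t\leq k}g_{t,i}(C^*\to V^*)=\sum_{i\leq j}\big[H_{k,i}(V^*)-H_{k,i}(C^*)\big].\]
The configuration $C^*$ is coneighborly, so it has no face of level at most $d/2$. Hence $H_{k,i}(C^*)=0$ for $i\leq j$, and by Corollary \ref{cor:bounds}(1),
\begin{equation}\label{eq:Gamma}
\Gamma_{j,k}=\sum_{i\leq j}H_{k,i}(V^*)\geq0.
\end{equation}
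By symmetry, $\Gamma_{j,k}\geq0$ for all $j$. Together with \eqref{eq:fGamma}, this proves the first assertion.

Let $c_{s,t}\geq0$ be the coefficient of $x^sy^t$ in $(f_C-f_V)/(1-y)^2$. The right-hand side of the first inequality exceeds its left-hand side by $c_{s,k}$. For the second inequality the excess is
\[\sum_tc_{s,t}\,\big[\varphi(t)-2\varphi(t+1)+\varphi(t+2)\big]\geq0.\]

If $V$ is neighborly, then $V^*$ is coneighborly, and all $\Gamma_{j,k}$ vanish by \eqref{eq:Gamma}. Conversely, suppose that equality holds for some $s$ and some strictly convex $\varphi$. Then $c_{s,t}=0$ for all $t$. The coefficient of $x^s$ in $(x+y)^j(1+x)^{d-j}$ is nonzero for every $j$, so all $\Gamma_{j,k}$ vanish. Thus $g(V\to C)=0$, and $f_{V^*}=f_{C^*}$ by \eqref{eq:fgstar}. So $V^*$ is coneighborly, and $V$ is neighborly.
\end{proof}

\begin{example}
Taking $k=0$ gives McMullen's theorem for simple polytopes. More generally, fix $s$ and suppose that the sequences $(f_{s,t}(V))_t$ and $(f_{s,t}(C))_t$ are different. At the first level where they differ, the cyclic configuration has more faces.
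\end{example}

\subsection{Two applications}
Let $\mu$ be a probability measure on $\RR^\rho$, where $\rho\geq1$, that vanishes on all linear hyperplanes. Almost surely, $\rho+1$ independent samples from $\mu$ satisfy a linear dependence that is unique up to scaling. Fix its sign by a fair coin, and let $N_\mu$ be the number of its negative coefficients. If $\mu$ is centrally symmetric, then $N_\mu$ is binomial by Wendel's argument \cite{Wen}. This turns out to be the extreme case.

\begin{corollary}\label{cor:signs}
Let $N$ be binomial with parameters $\rho+1$ and $1/2$. Then $\EE\varphi(N_\mu)\leq\EE\varphi(N)$ for every $\mu$ as above and every convex $\varphi$.
\end{corollary}

\begin{proof}
Extend $\varphi$ to a convex function on the nonnegative integers. Take $n>\rho$ independent samples, and let $V$ be their Gale dual, so that $d=n-\rho-1$. The vertices of $V$ correspond to the signed dependences among $\rho+1$ of the samples. Hence $\EE\varphi(N_\mu)$ is the expected average of $\varphi(|F_-|)$ over the $2\binom nd$ vertices $F$ of $V$. By Theorem \ref{thm:convex}, it is at most the same average for $C(n,d)$.

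A vertex of $C(n,d)$ corresponds to a polynomial of degree $d$ that vanishes at all $t_i$ except $\rho+1$ of them, say those with indices $i_0<\dots<i_\rho$. Up to a common factor $\pm1$, its sign at $t_{i_q}$ is $(-1)^{i_q-q}$. For a uniformly random vertex, these signs become independent and uniform as $n\to\infty$.
\end{proof}

Next let $S$ be a set of $n$ points in general position in $\RR^d$, with $d\geq1$. Its {\bf random hyperplane search tree} is a single leaf if $n\leq d$. Otherwise the root stores $d$ points chosen uniformly at random, and the two subtrees are built recursively from the points on either side of their affine hull. Let $\tau(S)$ be the expected sum of the depths of all points. Using Wagner's bound in place of Conjecture \ref{conj}, Devroye and King \cite{DK} showed that the average depth is at most $(1+O(1/d))\log_2n$ with high probability. We can determine the best constant for the expected depth in each dimension.

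\begin{corollary}\label{cor:trees}
Fix $d\geq1$. Let $q=\lceil d/2\rceil$ and $\eta=\frac1{q+1}+\dots+\frac1{2q}$. Then
\[\max_{|S|=n}\tau(S)=(1+o(1))\,\frac{n\ln n}{\eta},\]
and point sets on the moment curve attain this asymptotic value.
\end{corollary}

\begin{proof}
Let $N_S$ be the number of points on a random side of the first hyperplane. This is the level of a uniformly random vertex of the configuration given by $S$. Put $\varphi(t)=t\ln t$, with $\varphi(0)=0$.

On the moment curve, the $d$ chosen points divide the others into $d+1$ consecutive blocks, and $N_S$ is the total size of every second block. So $N_S/n$ converges in distribution to an equal mixture of the beta law with parameters $\lfloor\frac{d+1}2\rfloor,\lceil\frac{d+1}2\rceil$ and its reflection. This mixture is the law of a beta variable $Z$ with parameters $q,q$. Since $-2\EE[Z\ln Z]=\eta$, we get
\[2\EE\varphi(N_S)=\varphi(n)-(\eta+o(1))n\]
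on the moment curve. By Theorem \ref{thm:convex}, the right-hand side bounds $2\EE\varphi(N_S)$ from above for every $S$.

Let $S_+$ and $S_-$ be the two sides. Then $\tau(S)=n-d+\EE[\tau(S_+)+\tau(S_-)]$. If $c>1/\eta$, then $n+2c\,\EE\varphi(N_S)\leq c\,\varphi(n)$ for all large $n$. By induction, $\tau(S)\leq c\,\varphi(n)+An$, where the constant $A$ takes care of small $n$. If $0<c<1/\eta$, the same induction gives $\tau(S)\geq c\,\varphi(n)-A'n$ for all sets on the moment curve.
\end{proof}

\section{Exact upper bounds}\label{sect:exact}

\subsection{Sublevels inside a hemisphere}
We now use the second half of Corollary \ref{cor:bounds} to remove the summation from Theorem \ref{thm:convex}.

\begin{theorem}\label{thm:exact}
Let $0\leq k\leq m$, and suppose that $L_k(V)$ lies in an open hemisphere. Then
\[f_{s,\leq k}(V)\leq f_{s,\leq k}(C(n,d))\qquad\text{for all }0\leq s\leq d.\]
\end{theorem}

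\begin{proof}
For $t\leq k$, the set $L_t(V)$ lies in the same hemisphere. By Corollary \ref{cor:bounds}(2) and Proposition \ref{prop:neighborly}, $D_{j,t}\geq0$ for $j\leq d/2$. By Lemma \ref{lem:D}, the same holds for all $j$. Dividing \eqref{eq:fD} by $1-y$ gives
\[f_{s,\leq k}(C)-f_{s,\leq k}(V)=\sum_{j=0}^d\sum_{t=0}^kD_{j,t}\cdot[x^sy^{k-t}]\,(x+y)^j(1+x)^{d-j}\geq0.\qedhere\]
\end{proof}

The hypothesis holds automatically for small $k$, by a standard argument of centerpoint type.

\begin{lemma}\label{lem:hemi}
The set $L_k(V)$ lies in an open hemisphere if $n>(d+2)k$, and also if $V$ is pointed and $n>(d+1)k+1$.
\end{lemma}

\begin{proof}
Suppose that it does not. Then $0\in\conv L_k(V)$. Choose a minimal set of points $p^1,\dots,p^b\in L_k(V)$ with $0$ in its convex hull. These points have a dependence with positive coefficients, they span a subspace of dimension $b-1$, and $2\leq b\leq d+2$. Each $v_i$ is either negative on one of the points or orthogonal to all of them. By general position, the latter happens for at most $d+2-b$ indices. Hence
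\begin{equation}\label{eq:cara}
n\leq bk+d+2-b.
\end{equation}
As $n\geq d+2$, this forces $k\geq1$, and then $n\leq(d+2)k$. This proves the first claim.

Now let $V$ be pointed, and let $p\in S^d$ satisfy $p_+=[n]$. The compact convex set $\conv L_k(V)$ contains $0$, so its boundary contains a point $-\lambda p$ with $\lambda\geq0$. This point is a convex combination of at most $d+1$ points of $L_k(V)$. If $\lambda>0$, then every $v_i$ is negative on one of them, so $n\leq(d+1)k$. If $\lambda=0$, then we may take $b\leq d+1$ in \eqref{eq:cara}, so $n\leq(d+1)k+1$.
\end{proof}

\begin{corollary}\label{cor:cases}
Conjecture \ref{conj} holds, for all $s$, in each of the following cases:
\begin{enumerate}
\item[(1)] $n>(d+2)k$;
\item[(2)] $V$ is pointed and $n>(d+1)k+1$;
\item[(3)] $k\leq1$;
\item[(4)] $n\leq d+5$.
\end{enumerate}
In particular, among all sets of $n>(d+1)k+1$ points in general position in $\RR^d$, with $k\leq(n-d-2)/2$, the vertex set of a cyclic polytope has the largest number of $(\leq k)$-sets.
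\end{corollary}

\begin{proof}
Cases (1) and (2) follow from Theorem \ref{thm:exact} and Lemma \ref{lem:hemi}. The conjecture assumes $n\geq d+2+2k$, so (3) is contained in (1), and (4) in (3). The last statement is the case $s=0$ of (2).
\end{proof}

\begin{rem}
Under Gale duality, case (3) concerns $n$ vectors in general position in $\RR^\rho$, where $n>\rho\geq3$. It says that coneighborly configurations maximize the number of sign patterns of linear dependences with a given support size and at most one negative entry. Streltsova and Wagner \cite{SW2} proved this for $\rho=3$.
\end{rem}

\subsection{Open problems}
By \eqref{eq:fD}, the remaining cases of Conjecture \ref{conj} would follow if the hemisphere could be dropped from Corollary \ref{cor:bounds}(2) in the following range.

\begin{question}\label{q:H}
Is $H_{j,k}(V)\leq\binom{k+d-j}{k}\binom{m-k+j}{j}$ for every configuration $V$, whenever $j\leq d/2$ and $k\leq(m-1)/2$?
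\end{question}

Equivalently, one asks whether each of the symmetric sequences $\Gamma_{j,0},\dots,\Gamma_{j,m-1}$ is unimodal. We have shown that these sequences are nonnegative. If $j=0$ and $V^*$ is pointed, then by \eqref{eq:Gamma} the sequence is the $h$-vector of a simple polytope, and its unimodality is Stanley's theorem \cite{St80}. This suggests that a positive answer will require a form of the hard Lefschetz theorem. Section \ref{sect:split} offers a candidate. The space $\CC_0$ has dimension $\binom{k+d-j}{k}\binom{m-k+j}{j}$, and for $X=S^d$ it maps to $H^0(\CC^{\mathrm{low}})$, which has dimension $H_{j,k}(V)$.

\begin{question}
For generic vectors $r_i$ and $b_i$, and for $j$ and $k$ as in Question \ref{q:H}, is the composite $\CC_0\to H^0(\CC)\to H^0(\CC^{\mathrm{low}})$ surjective?
\end{question}

\begin{thebibliography}{99}\small

\bibitem{AG} N. Alon and E. Gy\H{o}ri, The number of small semispaces of a finite set of points in the plane, \emph{J. Combin. Theory Ser. A} 41 (1986), 154--157.

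\bibitem{AK} N. Alon and G. Kalai, A simple proof of the upper bound theorem, \emph{European J. Combin.} 6 (1985), 211--214.

\bibitem{AW} A. Andrzejak and E. Welzl, In between $k$-sets, $j$-facets, and $i$-faces: $(i,j)$-partitions, \emph{Discrete Comput. Geom.} 29 (2003), 105--131.

\bibitem{CS} K. L. Clarkson and P. W. Shor, Applications of random sampling in computational geometry, II, \emph{Discrete Comput. Geom.} 4 (1989), 387--421.

\bibitem{DK} L. Devroye and J. King, Random hyperplane search trees in high dimensions, arXiv:1106.0461.

\bibitem{Eck} J. Eckhoff, Helly, Radon, and Carath\'eodory type theorems, in \emph{Handbook of Convex Geometry}, North-Holland, 1993, 389--448.

\bibitem{HNS} A. Hubard, C. S. Ndiaye, and O. Sol\'e-Pi, Crossing numbers of simplicial complexes, arXiv:2610.21017.

\bibitem{Lin} J. Linhart, The upper bound conjecture for arrangements of halfspaces, \emph{Beitr\"age Algebra Geom.} 35 (1994), 29--35.

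\bibitem{LYP} J. Linhart, Y. Yang, and M. Philipp, Arrangements of hemispheres and halfspaces, \emph{Discrete Math.} 223 (2000), 217--226.

\bibitem{McM} P. McMullen, The maximum numbers of faces of a convex polytope, \emph{Mathematika} 17 (1970), 179--184.

\bibitem{Mul} K. Mulmuley, Dehn--Sommerville relations, upper bound theorem, and levels in arrangements, in \emph{Proc. 9th Symposium on Computational Geometry}, 1993, 240--246.

\bibitem{NPS} I. Novik, A. Postnikov, and B. Sturmfels, Syzygies of oriented matroids, \emph{Duke Math. J.} 111 (2002), 287--317.

\bibitem{Peck} G. W. Peck, On $k$-sets in the plane, \emph{Discrete Math.} 56 (1985), 73--74.

\bibitem{SX} C. Sawaske and L. Xue, Non-Eulerian Dehn--Sommerville relations, arXiv preprint, 2020.

\bibitem{Sch} P. Schenzel, On the number of faces of simplicial complexes and the purity of Frobenius, \emph{Math. Z.} 178 (1981), 125--142.

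\bibitem{St75} R. P. Stanley, The upper bound conjecture and Cohen--Macaulay rings, \emph{Studies in Appl. Math.} 54 (1975), 135--142.

\bibitem{St80} R. P. Stanley, The number of faces of a simplicial convex polytope, \emph{Adv. Math.} 35 (1980), 236--238.

\bibitem{SW1} E. Streltsova and U. Wagner, Linear relations between face numbers of levels in arrangements, arXiv:2504.07752.

\bibitem{SW2} E. Streltsova and U. Wagner, Sublevels in arrangements and the spherical arc crossing number of complete graphs, arXiv:2504.07770.

\bibitem{Wag} U. Wagner, On a geometric generalization of the Upper Bound Theorem, in \emph{Proc. 47th IEEE Symposium on Foundations of Computer Science}, 2006, 635--645.

\bibitem{Wel} E. Welzl, Entering and leaving $j$-facets, \emph{Discrete Comput. Geom.} 25 (2001), 351--364.

\bibitem{Wen} J. G. Wendel, A problem in geometric probability, \emph{Math. Scand.} 11 (1962), 109--111.

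\bibitem{Wesp} G. Wesp, The upper bound conjecture for arrangements of halfspaces, \emph{Beitr\"age Algebra Geom.} 42 (2001), 431--437.

\end{thebibliography}
\end{document}
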